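\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{qtn}[prop]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}
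\DeclareMathOperator{\Morse}{Morse}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Translated points without fillings]{Translated points and the contact Hofer norm without fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be any closed manifold with a contact form. We prove that a contactomorphism whose oscillation energy is below the least period of a contractible Reeb orbit has more translated points than the cuplength of $N$ with local coefficients. In the non-degenerate case we obtain a bound from integral homology. The energy threshold is optimal. In dimension three this gives the full critical point estimate of Sandon's conjecture below the threshold. We deduce that the contact Hofer metric of every closed contact manifold is locally flat. Finally, we show that the Morse number estimate in Sandon's conjecture fails for contactomorphisms of arbitrarily small Hofer norm.
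\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Shelukhin \cite{Sh} proved two rigidity theorems about the $L^\infty$-length of contact isotopies of a closed contact manifold $N$. The first says that this length induces a non-degenerate metric. The second assumes that $N$ has an exact filling. It says that a contactomorphism whose oscillation energy is below the shortest Reeb period has a translated point, and at least $\dim H_*(N;\Z/2)$ of them in the non-degenerate case. He conjectured that the filling is superfluous, and expected the single point to improve to a cuplength estimate. In the background is Sandon's conjecture \cite{Sa}, which predicts as many translated points as a function on $N$ must have critical points, and generically as many as a Morse function must have.

Some energy assumption is necessary. Cant \cite{Ca1} found contactomorphisms of spheres without translated points, and Cant and Hedicke \cite{CH} found such maps just above Shelukhin's threshold. Oh \cite{Oh} removed the filling by means of contact instantons, obtaining one translated point in general and the $\Z/2$ Betti sum in the non-degenerate case. Floer-theoretic proofs of existence for various fillings appear in \cite{Ca2,DUZ}, and hypertight manifolds are treated in \cite{AFM,MN}. Albers and Hein \cite{AH} proved a cuplength estimate under additional assumptions.

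Here we prove the cuplength estimate on all closed contact manifolds. We allow local coefficients, and only contractible Reeb orbits enter the threshold. The proof is independent of \cite{Oh}. It also strengthens the first theorem of \cite{Sh} to an exact local formula for the metric. We then show that Sandon's prediction for generic maps is false, however small the energy.

The difficulty without a filling is that Floer cylinders may escape into the concave end of the symplectization. We thicken $N$ by a ball of very high dimension, whose capacity lies between the oscillation energy and the least contractible period. Since the capacity exceeds the energy, the isotopy can be cut off in the ball without creating relevant orbits. Since the capacity is less than the period, holomorphic planes in the thickening have negative index, and disappear after a perturbation. Index conditions of the opposite sign are a familiar way to do Floer theory in a symplectization (see e.g.\ \cite{Ue}); here no such condition is imposed on $N$. We encode translated points as Hamiltonian orbits in the spirit of \cite{MU}, and count them by the stretching argument of Floer and Hofer \cite{Fl,Ho1} (cf.\ \cite{AH}).

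\subsection{Main results}

Throughout, $N$ is a closed connected manifold of dimension $2n+1$ with a contact form $\al$, contact structure $\xi=\ker\al$, Reeb field $R$ and Reeb flow $\phi^t$. Put $\G=\Cont_0(N,\xi)$, and write $\psi^*\al=e^{g_\psi}\al$ for $\psi\in\G$. The Hamiltonian of a contact isotopy $\{\psi_t\}_{t\in[0,1]}$ with $\psi_0=1$ is given by $H_t\circ\psi_t=\al(\del_t\psi_t)$. Following \cite{Sh}, set
\[|\psi|_\al=\inf\int_0^1\max_N|H_t|\,dt,\qquad |\psi|^{\osc}_\al=\inf\int_0^1(\max_N H_t-\min_N H_t)\,dt,\]
with infima over the isotopies ending at $\psi$, and $d_\al(\psi,\psi')=|\psi'\psi^{-1}|_\al$.

A pair $(x,\eta)\in N\times\R$ is an \emph{algebraic translated point} of $\psi$ if $\psi(x)=\phi^\eta(x)$ and $g_\psi(x)=0$. Then $x$ is a \emph{translated point} and $\eta$ is a \emph{shift}. As in \cite{Sh}, the pair is \emph{non-degenerate} if
\begin{equation}\label{eq:nondeg}
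\ker\big(D(\phi^{-\eta}\psi)(x)-1\big)\cap\ker dg_\psi(x)=0,
\end{equation}
and $\psi$ is non-degenerate if all such pairs are.

\begin{df}
Given an isotopy with $\psi_1=\psi$, we call $(x,\eta)$ \emph{contractible} if the loop $t\mapsto\phi^{-t\eta}\psi_t(x)$ is contractible. Let $\rho_0(\al)\in(0,\infty]$ be the least period of a contractible closed Reeb orbit, multiple covers included.
\end{df}

Thus $\rho_0(\al)\geq\rho(\al)$, where $\rho(\al)$ is the least period of any closed Reeb orbit.

\begin{df}
Let $\cl(N)$ be the largest $l$ for which there are local systems $L_i$ of abelian groups and classes $a_i\in H^{>0}(N;L_i)$ with $a_1\cup\dots\cup a_l\neq0$ in $H^*(N;L_1\otimes\dots\otimes L_l)$.

Let $\nu\geq0$ generate the group $c_1(\xi)(\pi_2(N))\subset\Z$. For $j\in\Z/2\nu$, let $t_j$ be the least number of generators of the torsion subgroup of $\bigoplus_{i\equiv j}H_i(N;\Z)$. Put
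\[b_\Z(N,\xi)=\rank H_*(N;\Z)+2\sum_jt_j.\]
\end{df}

The last number is the analogue of the bound in the integral Arnol'd conjecture \cite{BX}. It is at least the sum of the Betti numbers of $N$ over any field. Our main result is the following.

\begin{thm}\label{thm:main}
Every $\psi\in\G$ with $|\psi|^{\osc}_\al<\rho_0(\al)$ has at least $\cl(N)+1$ translated points, and at least $b_\Z(N,\xi)$ if it is non-degenerate.

More precisely, let $H$ generate $\psi$, and let $I$ be an open interval of length at most $\rho_0(\al)$ containing $\int_0^1\min H_t\,dt$ and $\int_0^1\max H_t\,dt$. Let $\cT$ be the set of contractible algebraic translated points with shift in $I$. Then $\cT$ projects injectively to $N$, and:
\begin{enumerate}[label=(\roman*)]
\item\label{it:cup} if $\cT$ is finite, then it has at least $\cl(N)+1$ different shifts;
\item\label{it:betti} if all elements of $\cT$ are non-degenerate, then $\#\cT\geq b_\Z(N,\xi)$;
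\item\label{it:one} if all elements of $\cT$ have the same shift $\eta$, then $\psi=\phi^\eta$.
\end{enumerate}
\end{thm}

\begin{rmk}
The threshold cannot be raised in general. On the standard $S^{2n+1}$, $n\geq1$, there are maps without translated points with $|\psi|^{\osc}_\al<\rho_0(\al)+\eps$, for every $\eps>0$ \cite{CH}. The smallness condition printed in \cite{Sh} contains an extra factor of two. As explained in \cite[Section 1.2]{CH}, it is to be read as $|\psi|^{\osc}_\al<\rho(\al)$.
\end{rmk}

Let $\Crit(N)$ and $\Morse(N)$ be the least numbers of critical points of a smooth function and of a Morse function on $N$. In many cases Theorem \ref{thm:main} gives exactly Sandon's prediction.

\begin{cor}\label{cor:sandon}
Suppose that $|\psi|^{\osc}_\al<\rho_0(\al)$.
\begin{enumerate}[label=(\roman*)]
\item If $\dim N=3$, or if the normalized Lusternik--Schnirelmann category of $N$ equals $\dim N$ (for instance, if $N$ is aspherical), then $\psi$ has at least $\Crit(N)$ translated points.
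\item If $N$ is simply connected, $\dim N\geq7$, $c_1(\xi)=0$ and $\psi$ is non-degenerate, then $\psi$ has at least $\Morse(N)$ translated points.
\end{enumerate}
\end{cor}

We turn to the metric itself. The graph $\Gamma_\psi=\{(x,\psi(x),g_\psi(x))\}$ is Legendrian in $N\times N\times\R$, with coordinates $(x,y,\vartheta)$ and contact form $\al_y-e^\vartheta\al_x$. Identify a neighbourhood of $\Gamma_1$ with a neighbourhood of the zero section of $(J^1N,dz-p\,dq)$, preserving the contact forms. For $C^2$-small $f\in C^\infty(N)$, the $1$-jet of $f$ is then the graph of an element $\psi_f\in\G$. All $C^2$-small contactomorphisms arise in this way.

\begin{thm}\label{thm:flat}
For every $(N,\al)$ there is $\eps>0$ such that
\[d_\al(\psi_{f_0},\psi_{f_1})=\max_N|f_1-f_0|\qquad\text{whenever }\|f_0\|_{C^2},\|f_1\|_{C^2}<\eps.\]
\end{thm}

\begin{rmk}
Local flatness of Hofer's metric was discovered by Bialy and Polterovich \cite{BP}. Allais and Arlove \cite{AA} proved contact versions for orderable Legendrian isotopy classes and for the universal covers of certain contactomorphism groups. Theorem \ref{thm:flat} needs no orderability and holds on $\G$ itself.

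It also implies the non-degeneracy theorem of \cite{Sh}. Conjugation by a fixed element distorts lengths by a bounded factor, so the elements of norm zero form a normal subgroup. If this subgroup contained some $\psi\neq1$, it would contain non-trivial commutators $[\psi,\psi']$ that are arbitrarily $C^\infty$-small, contrary to Theorem \ref{thm:flat}.
\end{rmk}

One would like to have $\Morse(N)$ in Theorem \ref{thm:main} for all $N$. This is impossible, with any threshold.

\begin{thm}\label{thm:counter}
There is a constant $C$ with the following property. For every $D$ there is a closed nine-dimensional prequantization space $(N,\al)$ with
\[\Morse(N)\geq\dim H_*(N;\Z/2)+D,\]
which has non-degenerate $\psi\in\G$, with $|\psi|_\al$ arbitrarily small, that have at most $\dim H_*(N;\Z/2)+C$ translated points.
\end{thm}

\begin{rmk}
All translated points are counted here, and their number is unchanged by small perturbations of $\psi$. The topological mechanism is the gap between Morse numbers and stable Morse numbers found by Damian \cite{Da}. The Morse number form of the Hamiltonian Arnol'd conjecture was recently disproved in \cite{OAI}. Our proof passes through a Hamiltonian example, constructed below, and we claim no priority for that step. What matters here is that the example is Hofer-small and that the deficit survives in the contact manifold.
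\end{rmk}

The degenerate counterpart is not settled in this paper.

\begin{qtn}
Suppose that $\Crit(N)>\cl(N)+1$. Must a contactomorphism with $|\psi|^{\osc}_\al<\rho_0(\al)$ have $\Crit(N)$ translated points?
\end{qtn}

\section{Proofs}

On a manifold with symplectic form $\om=d\la$ we use the conventions $\iota_{X_G}\om=-dG$ and $\cA_G(z)=\int_0^1G_t(z(t))\,dt-\int z^*\la$. A solution $u(s,t)$ of the Floer equation
\begin{equation}\label{eq:floer}
\del_su+J(\del_tu-X_{G^s})=0
\end{equation}
satisfies
\begin{equation}\label{eq:energy}
\frac{d}{ds}\cA_{G^s}(u(s,\cdot))=\int_0^1\big(\del_sG^s_t(u)-|\del_su|^2\big)\,dt.
\end{equation}

We begin with the thickening. Fix $\tau>0$ and $k\geq1$. On $\C^k$ let $\la_0$ be the radial Liouville form, and put $m=\pi|w|^2$, so that $X_m=2\pi iw$. Set
\[W=\{(x,r,w)\in N\times\R_{>0}\times\C^k\;|\;m<\tau r\},\qquad\la=r\al+\la_0.\]
Define functions $b,v,a,\zeta$ on $W$ by
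\[e^b=r-m/\tau,\qquad v=e^{-b/2}w,\qquad a=b-|v|^2/4,\qquad\zeta=e^{-2\pi a/\tau}v.\]
Both $(b,x,v)$ and $(a,x,\zeta)$ identify $W$ with $\R\times N\times\C^k$. In the first coordinates
\begin{equation}\label{eq:gamma}
\la=e^b\gamma,\qquad\gamma=(1+\pi|v|^2/\tau)\,\al+\la_0(v).
\end{equation}
So $W$ is the symplectization of $(N\times\C^k,\gamma)$. The Reeb flow of $\gamma$ is generated by $r-m/\tau$, and is
\begin{equation}\label{eq:reeb}
(x,v)\mapsto(\phi^t(x),e^{-2\pi it/\tau}v).
\end{equation}

Choose a $d\al$-compatible complex structure on $\xi$, and extend it to $\R\times N$ by $\del_a\mapsto R$. Let $J_0$ be its product with $i$ in the coordinates $(a,x,\zeta)$. Since $\log|v|=2\pi a/\tau+\log|\zeta|$, we have
\begin{equation}\label{eq:dc}
-da\circ J_0=\al,\qquad-d\log|v|\circ J_0=\theta:=\frac{2\pi}{\tau}\al+\frac{2\la_0(v)}{|v|^2},\qquad-db\circ J_0=\gamma.
\end{equation}
The forms $d\al$ and $d\theta$ are $J_0$-invariant and non-negative on complex lines. Hence $a$ and $\log|v|$ are plurisubharmonic, and so are $|v|^2$, $b$ and $e^b$. It follows that $J_0$ is compatible with $\om=-d(de^b\circ J_0)$.

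Call an $\om$-compatible $J$ \emph{cylindrical} if it is invariant under translation in $b$ and $-db\circ J=\gamma$. Translation in $b$ acts by $(a,\zeta)\mapsto(a+c,e^{-2\pi c/\tau}\zeta)$, so $J_0$ is cylindrical. The \emph{Hofer energy} of a holomorphic curve $u$ is the supremum of $\int u^*d(\varphi(b)\gamma)$ over non-decreasing $\varphi:\R\to[0,1]$.

\begin{prop}\label{prop:planes}
Suppose that $\al$ is non-degenerate, that $\tau<\rho_0(\al)$, and that no Reeb period of $\al$ lies in $\tau\Z$. For every $E$ there are $k$ and a cylindrical $J_1$, equal to $J_0$ on $\{|v|\geq1\}$, such that every $J_1$-holomorphic plane in $W$ with bounded $v$ and Hofer energy at most $E$ is constant.
\end{prop}

\begin{proof}
We use three standard facts about curves in a symplectization that stay over a compact set, when the contact form is non-degenerate.
\begin{enumerate}[label=(\alph*)]
\item A non-constant plane of finite Hofer energy is asymptotic to a closed Reeb orbit whose period is that energy, and it covers a somewhere injective plane \cite{Ho2,HWZ,We}.
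\item Planes of bounded energy, for a convergent sequence of cylindrical structures, have a subsequence converging to a holomorphic building, and their relative homology class is eventually that of the building. Over a closed contact manifold, the genus zero buildings with one positive end, no negative ends and bounded energy form a compact space \cite{BEHWZ,We}.
\item After a generic perturbation of a cylindrical structure over a given open set, every somewhere injective plane passing over that set has non-negative Fredholm index \cite{Dr,We}.
\end{enumerate}

By \eqref{eq:reeb} and the assumption on the periods, the closed Reeb orbits of $\gamma$ are non-degenerate and lie in $\{v=0\}$. Let $J$ be cylindrical and equal to $J_0$ on $\{|v|\geq1\}$. Let $u$ be a non-constant $J$-holomorphic plane with bounded $v$ and energy $p\leq E$. Then $v\to0$ at the puncture, so $|v|\leq1$ along $u$ by the maximum principle. The asymptotic orbit is contractible in $N$, so $p>\tau$.

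Along $\{v=0\}$ the contact structure is $\xi\oplus\C^k$. By \eqref{eq:reeb}, each factor $\C$ contributes $-2\lfloor p/\tau\rfloor-1$ to the Conley--Zehnder index. Let $\mu(u)$ be the Conley--Zehnder index of the orbit in $N$, in the trivialization of $\xi$ given by the projection of $u$. The Fredholm index of $u$ is
\begin{equation}\label{eq:index}
\ind(u)=(n+k-2)+\mu(u)-k(2\lfloor p/\tau\rfloor+1)\leq n-2+\mu(u)-2k.
\end{equation}

By (b), the genus zero buildings in $\R\times N$ with one positive end of period at most $E$ and no negative ends represent finitely many relative homology classes. So $\mu$ is bounded on them by some $\mu_E$, which does not depend on $k$. Fix $k$ with $2k>n-2+\mu_E$.

We claim that $\mu(u)\leq\mu_E$ once $J$ is sufficiently $C^\infty$-close to $J_0$. Otherwise a sequence of planes with $\mu>\mu_E$ converges to a $J_0$-holomorphic building. On each non-constant component, $|v|^2$ is subharmonic and tends to zero at every puncture. Hence the building lies in $\{v=0\}=\R\times N$, which contradicts the definition of $\mu_E$.

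So for $J$ near $J_0$, all the planes in question have negative index by \eqref{eq:index}. By (a) and (c), a generic such $J$ has none.
\end{proof}

Now let $H$ and $I$ be as in Theorem \ref{thm:main}. We normalize them. Reparametrize so that $H_t=0$ near $t=0,1$. Choose smooth functions $e_\pm(t)$, equal to $\pm\eps$ near $t=0,1$, with $e_-(t)<H_t<e_+(t)$ and $\int_0^1e_\pm\,dt\in I$. Compose $\psi_t$ on the left with the Reeb flow for time $-\int_0^te_-$. Reparametrize so that the new upper bound $e_+-e_-$ becomes constant. Finally compose with $\phi^{c_-t}$ for a small $c_->0$.

These operations translate all shifts by one number, and we translate $I$ with them. They preserve contractibility and non-degeneracy. We may therefore assume that there are constants with
\[0<c_-\leq H\leq c_+<T<\rho_0(\al),\qquad[0,T]\subset I,\]
and that $H$ equals one and the same constant near $t=0$ and $t=1$.

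By the Arzel\`a--Ascoli theorem, the condition $\rho_0>T$ is $C^2$-open on contact forms. Choose a non-degenerate form $\al'=f\al$ with $0<f\leq1$ and $\rho_0(\al')>T$. Choose $\tau\in(T,\rho_0(\al'))$ so that no period of $\al'$ lies in $\tau\Z$. Pick numbers with
\[T<\tau_1,\qquad1<r_*,\qquad\tau_1r_*<m_1<m_2<\tau,\]
and put $\kappa=1+\int_0^1\max|dH_t(R)|\,dt$. We need five smooth functions of one variable.
\begin{itemize}
\item $h=0$ on $(-\infty,1]$, $h''>0$ on $(1,r_*)$, and $h'=T$ on $[r_*,\infty)$.
\item $\ell=0$ on $[0,m_1]$, and $\ell(m)\geq(m-m_2)/\tau$, with equality for $m\geq\tau$.
\item $\chi(0)=1$, $-1/T<\chi'<0$ on $[0,\tau_1)$, and $\chi=0$ on $[\tau_1,\infty)$. This is possible because $\tau_1>T$.
\item $\sigma$ is non-increasing, $\sigma=1$ on $[0,\tau_1r_*]$, and $\sigma=0$ on $[m_1,\infty)$.
\item $\beta$ has compact support in $\R_{>0}$, $\beta=1$ on $[e^{-\kappa},e^\kappa r_*]$, $\beta'\geq0$ on $(0,1]$, and $\beta'\leq0$ on $[1,\infty)$.
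\end{itemize}
On $W$ put
\[B=r\,\beta(r)\,\chi(m/r)\,\sigma(m),\qquad P=-h(r-\ell(m)).\]
The support $K$ of $B$ is compact. The flow $\Theta_t$ of $P$ preserves $r$ and $m$, and moves $x$ along the Reeb flow with velocity $-h'(r-\ell(m))$. Let $\Psi_t$ be the flow of $BH_t(x)$. Then $\Theta_t\Psi_t$ is generated by
\[G[H]_t=P+(BH_t)\circ\Theta_t^{-1}.\]
This Hamiltonian is $1$-periodic in $t$, by the normalization of $H$, and depends monotonically on $H$. For $\eta\in[0,T]$ define $r_\eta\in[1,r_*]$ by $h'(r_\eta)=\eta$, and put $A(\eta)=\eta r_\eta-h(r_\eta)$. The function $A$ is strictly increasing, and $A(0)=0$.

\begin{lma}\label{lma:orbits}
The contractible $1$-periodic orbits of $G[H]$ with action in $(0,A(T))$ are exactly those starting at $(x,r_\eta,0)$, where $(x,\eta)\in\cT$ and $0<\eta<T$. Such an orbit has action $A(\eta)$, and it is non-degenerate if and only if $(x,\eta)$ is.

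For a constant $c\in(0,T)$, the contractible orbits of $G[c]$ with action in $(0,A(T))$ are constant, have action $A(c)$, and form the Morse--Bott manifold $Z_c=N\times\{r_c\}\times\{0\}$.
\end{lma}

\begin{proof}
Put $S=P-\la(X_P)$. This is a function of $r$ and $m$, equal to $rh'(r)-h(r)$ for $m\leq m_1$, and $\Theta_t^*\la=\la-t\,dS$. Hence a $1$-periodic orbit starting at $z=(x,r,w)$ has action
\begin{equation}\label{eq:action}
S(z)+\int_0^1(QH_t)(\Psi_tz)\,dt,\qquad Q=B-r\del_rB-m\del_mB=-r\chi\cdot(r\beta'\sigma+m\beta\sigma').
\end{equation}
Along $\Psi_t$ we have
\[\dot r=-B\,dH_t(R),\qquad\dot w=2\pi i\,(\del_mB)H_t\,w.\]
So $m$ is constant, and $\log r$ changes by less than $\kappa$. Since $B\geq0$, the zeros of $B$ are critical points of $BH_t$, and are fixed by $\Psi_t$.

Suppose that $B(z)=0$. The orbit then projects to a contractible Reeb loop of length $h'(r-\ell(m))\leq T<\rho_0(\al)$. This length must vanish, so $r-\ell(m)\leq1$ and the action is zero.

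Suppose from now on that $B(z)>0$. Then $B>0$ along $\Psi_tz$, and $m<m_1$. If $r\geq r_*$, then $\beta'\leq0$ along $\Psi_tz$. Thus $Q\geq0$, and the action is at least $S(z)=A(T)$.

If $r<r_*$, then $m<\tau_1r_*$. So $\sigma=1$ and $\del_mB=\beta\chi'$ along $\Psi_tz$. The time-one map multiplies $w$ by $e^{2\pi i\vartheta}$, where
\[\vartheta=\int_0^1\beta\chi'H_t\,dt\in(-1,0).\]
Therefore $w=0$. If $r\leq1$, then $S(z)=0$ and $\beta'\geq0$ along $\Psi_tz$, so the action is at most zero. If $1<r<r_*$, then $\beta=1$ near the trajectory. Near $z$, the time-one map on $\{w=0\}$ is then
\[(x,r)\mapsto(\phi^{-h'(r')}\psi(x),r'),\qquad r'=e^{-g_\psi(x)}r.\]
Its fixed points are the $(x,r_\eta)$ with $(x,\eta)$ an algebraic translated point. The two notions of contractibility agree, and the action is $A(\eta)$ by \eqref{eq:action}.

A vector $(\hat x,\hat r,\hat w)$ is fixed by the linearized time-one map if and only if
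\[\hat w=0,\qquad dg_\psi(\hat x)=0,\qquad D(\phi^{-\eta}\psi)\hat x-h''(r_\eta)\,\hat r\,R=\hat x.\]
Applying $\al$ to the last equation gives $\hat r=0$. So the fixed vectors form the space in \eqref{eq:nondeg}. All of this applies to $H\equiv c$ as well, and then that space is $T_xN$.
\end{proof}

We now arrange compactness. The function $P$ has three properties:
\begin{itemize}
\item it vanishes where $e^b\leq1-m_2/\tau$, because $r-\ell(m)\leq e^b+m_2/\tau$;
\item it equals $-h(e^b+m_2/\tau)$ where $|v|$ is large, because there either $e^b\leq1-m_2/\tau$ or $m=\pi|v|^2e^b\geq\tau$;
\item $X_P=-TR+T\ell'(m)X_m$ where $a$ is large, because $b\geq a$ and $m/\tau-\ell(m)$ is bounded.
\end{itemize}
Choose $v_0>1$ and $a_0<a_1$ so that the second property holds for $|v|\geq v_0$, the third holds for $a\geq a_1$, the set $K$ lies in $\{|v|<v_0,\ a_0<a<a_1\}$, and $P=0$ on $\{|v|\leq v_0+1,\ a\leq a_0\}$. From now on we work in
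\[W_0=\{|v|<v_0+1\}.\]

Let $\al_a=f_a\al$, where $f_a$ is non-decreasing in $a$, equals $f$ for $a\leq a_0-1$, and equals $1$ for $a\geq a_0$. On $W_0$, replace $\al$ by $\al_a$ in \eqref{eq:gamma}, and replace $R$ by the Reeb field of $\al_a$ in the definition of $J_0$. The identities \eqref{eq:dc} persist. Their exterior derivatives acquire non-negative multiples of $da\wedge\del_a\al_a$, a form which is $J_0$-invariant and non-negative on complex lines. So $\om=d\la$ is still symplectic and compatible with $J_0$, and $\log|v|$ is still plurisubharmonic. The change takes place where our Hamiltonians vanish, so Lemma \ref{lma:orbits} is unaffected.

Put $b_0=a_0-2$ and $E=e^{1-b_0}A(T)$. \emph{None of the choices so far depends on $k$.} Take $k$ and $J_1$ from Proposition \ref{prop:planes}, applied to $\al'$, $\tau$ and $E$. Call an $\om$-compatible structure on $W_0$, possibly depending on $(s,t)$, \emph{admissible} if it equals $J_1$ on $\{b\leq b_0\}$ and $J_0$ on $\{|v|\geq v_0\}\cup\{a\geq a_1\}$. No condition is imposed on the remaining set, which is a relatively compact neighbourhood of $K$.

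\begin{lma}\label{lma:compact}
Fix $\delta>0$ and a $C^\infty$-bounded family of data $(G^s,J)$, with $J$ admissible and $G^s=P$ outside $K$. Consider the solutions $u:\R\times S^1\to W_0$ of \eqref{eq:floer} that are asymptotic to orbits in $K$ and satisfy
\[\int|\del_su|^2\leq A(T),\qquad\cA_{G^s}(u(s,\cdot))\geq\delta\quad\text{for all }s.\]
They lie in a common compact subset of $W_0$ and have uniformly bounded derivatives.
\end{lma}

\begin{proof}
\emph{Upper bounds.} Write $X=X_{G^s}$. Let $F$ be a function with $dF(X)=0$, and put $\theta_F=-dF\circ J_0$. Where $J=J_0$, equation \eqref{eq:floer} gives $u^*\theta_F=-\del_t(F\circ u)\,ds+(\del_s(F\circ u)+\theta_F(X))\,dt$. Differentiating,
\[\Delta(F\circ u)=d\theta_F(\del_su,J_0\del_su)+d\theta_F(\del_su,X)-\del_s(\theta_F(X)).\]
On $\{a>a_1\}$ take $F=a$; there $\al(X)=-T$ and $\iota_Xd\al=0$. On $\{|v|>v_0\}$ take $F=\log|v|$. There $X$ is a multiple of $R-X_m/\tau$ and vanishes for $a\leq a_0$, so $\theta(X)=0$ and $\iota_Xd\theta=0$. In both cases $F\circ u$ is subharmonic. Hence $a\leq a_1$ and $|v|\leq v_0$ along $u$, and $b$ is bounded above.

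\emph{Energy in the concave end.} Let $b'\in(b_0-1,b_0)$ be a regular value of $b\circ u$. The surface $\Sigma=\{b\circ u\leq b'\}$ is compact, and $u$ is $J_1$-holomorphic on it. For non-decreasing $\varphi:\R\to[0,1]$, Stokes' theorem gives
\begin{equation}\label{eq:hofer}
\int_\Sigma u^*d(\varphi(b)\gamma)=\varphi(b')e^{-b'}\int_\Sigma u^*\om\leq E.
\end{equation}

\emph{Gradient bounds.} Measure derivatives in the metric $e^{-b}\om(\cdot,J\cdot)$, which is translation invariant on $\{b\leq b_0\}$. Suppose that they are unbounded. Rescale around suitable points $z_i$, as in \cite{Ho2}, to get maps on larger and larger discs, with gradient at most $2$, and equal to $1$ at the origin.

If $b(u_i(z_i))\to-\infty$ along a subsequence, translate in $b$ and pass to a limit. This gives a non-constant $J_1$-holomorphic plane with $|v|\leq v_0$. Its Hofer energy is at most $E$ by \eqref{eq:hofer}, which contradicts Proposition \ref{prop:planes}.

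Otherwise the limit is a non-constant holomorphic plane in $W_0$ of finite $\om$-area, along which $b$ is bounded above. In the metric $\om(\cdot,J\cdot)$, the form $\la$ is bounded along this plane. Finiteness of the area gives circles of radii tending to infinity whose images have length tending to zero. By Stokes' theorem the area vanishes, again a contradiction.

\emph{Lower bound.} By the gradient bound, if $b(u(s,t))$ is very negative, then the whole loop $u(s,\cdot)$ lies where $G^s=0$. Its action is then $O(e^{b(u(s,t))})$. Since the action is at least $\delta$, the function $b\circ u$ is uniformly bounded below. Elliptic regularity bounds the higher derivatives.
\end{proof}

With Lemma \ref{lma:compact} in hand, we are in the usual setting of Floer theory in a compact part of an exact symplectic manifold. We use its standard transversality, gluing and orientation theory \cite{FHS,FH}, including Morse--Bott asymptotics \cite{Po,Sc}. All solutions below have their ends in $K$, so transversality can be achieved with admissible structures.

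\begin{prop}\label{prop:cover}
Suppose that $\cT$ has at most $p\geq1$ different shifts, and let $U\subset N$ be an open set containing its projection. Then there are a closed oriented manifold $\cM$ and mutually homotopic maps $e_1,\dots,e_p:\cM\to N$ of degree one, such that the sets $e_j^{-1}(U)$ cover $\cM$.
\end{prop}

\begin{proof}
Let $H^s$ be a non-increasing homotopy of Hamiltonians, equal to a constant $c\in[c_-,c_+]$ for $s\ll0$ and to $c_-$ for $s\gg0$. We only use convex combinations of $H$ and constants. Let $\cM(H^s)$ be the space of solutions of \eqref{eq:floer} for $G[H^s]$ that run from a point of $Z_c$ to a point of $Z_{c_-}$ and project to a null-homologous sphere in $N$.

By \eqref{eq:energy}, the action along such a solution decreases from $A(c)$ to $A(c_-)>0$. So Lemma \ref{lma:compact} applies. Breaking would produce a cylinder of positive energy for $G[c]$ or $G[c_-]$, joining contractible orbits with actions in $[A(c_-),A(c)]$. By Lemma \ref{lma:orbits}, each of these Hamiltonians has only one such action value. Hence $\cM(H^s)$ is compact, also in compact families of homotopies.

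Along $Z_c$ the asymptotic operator is, up to a change of $J$, the sum of a complex linear operator on $\xi$ and a constant operator on a trivial bundle. So the orientation local system on $Z_c$ is trivial, and for generic $J$ the moduli spaces and their parametrized versions are oriented manifolds.

For $H^s\equiv c_-$ all solutions have zero energy, so $\cM(H^s)=Z_{c_-}$. These constant solutions are regular by the Morse--Bott property. Any of our homotopies is joined to this one by linear interpolation. Thus $\cM(H^s)$ is a closed oriented manifold, and the map $e^{s}:\cM(H^s)\to N$, sending $u$ to the projection of $u(s,0)$, is bordant to the identity of $N$. In particular it has degree one.

For $L>0$ choose $H^s$ equal to $c_+$ for $s\leq-1$, to $H$ for $0\leq s\leq(p+1)L$, and to $c_-$ for $s\geq(p+1)L+1$, with transitions independent of $L$. Choose regular admissible structures converging to a fixed $s$-independent one as $L\to\infty$. Put $e_j=e^{jL}$. We claim that the sets $e_j^{-1}(U)$ cover $\cM(H^s)$ for large $L$.

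Otherwise there are solutions $u_L$, with $L\to\infty$, such that $e_j(u_L)\notin U$ for all $j$. By Lemma \ref{lma:compact}, along a subsequence $u_L(\cdot+jL,\cdot)$ converges to a Floer cylinder $u^j$ of $G[H]$. Its action stays in $[A(c_-),A(c_+)]$, and $u^j(0,0)$ projects outside $U$. By Lemma \ref{lma:orbits}, $u^j$ depends on $s$. So the limits $A_j^\pm$ of its action as $s\to\pm\infty$ satisfy
\[A_1^->A_1^+\geq A_2^->A_2^+\geq\dots\geq A_p^->A_p^+.\]
These limits are actions of contractible $1$-periodic orbits, since $u^j$ has finite energy and relatively compact image. By Lemma \ref{lma:orbits} they give $p+1$ different shifts in $\cT$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(x,\eta)$ and $(x,\eta')$ lie in $\cT$, then $x$ lies on a contractible Reeb loop of length $|\eta-\eta'|<\rho_0(\al)$. So $\eta=\eta'$, which proves injectivity. The first assertion of the theorem thus follows from \ref{it:cup} and \ref{it:betti}.

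For \ref{it:cup}, suppose that $\cT$ is finite with at most $p\geq1$ shifts. Apply Proposition \ref{prop:cover} with $U$ a disjoint union of balls, and put $e=e_1$. A class $a_j\in H^{>0}(N;L_j)$ vanishes on $U$. Since $e$ is homotopic to $e_j$, the class $e^*a_j$ vanishes on $e_j^{-1}(U)$. Therefore $e^*(a_1\cup\dots\cup a_p)=0$. But $e^*$ is injective for all local coefficients, by Poincar\'e duality and the identity $e_*(e^*a\cap[\cM])=a\cap[N]$. Hence $\cl(N)<p$.

For \ref{it:one}, suppose that some $x$ is not in the projection of $\cT$. Proposition \ref{prop:cover} with $p=1$ gives a degree one map with image in $N\setminus\{x\}$, which is absurd. So $\psi(x)=\phi^\eta(x)$ for all $x$.

For \ref{it:betti}, the part of $\cT$ with shifts in $[0,T]$ is compact and discrete, hence finite. Choose $\delta>0$ so that $A(c_\pm)$ and the actions of all the orbits of $G[H]$ listed in Lemma \ref{lma:orbits} lie in $(3\delta,A(T)-3\delta)$. Let $HF$ denote the integral Floer homology of contractible orbits in the action window $(2\delta,A(T)-2\delta)$. It is graded by $\Z/2\nu$.

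For $G[c]$ we first make a small perturbation near $Z_c$. For continuation maps and their homotopies we use small perturbations of non-increasing homotopies, with $\int\max(\del_sG^s)_+\,ds\,dt<\delta$. By \eqref{eq:energy}, all the cylinders involved satisfy the hypotheses of Lemma \ref{lma:compact}. So the groups are defined, and the continuation map from $G[c_+]$ to $G[c_-]$ factors as
\[HF(G[c_+])\to HF(G[H])\to HF(G[c_-]).\]
As $c$ runs through $[c_-,c_+]$, the action spectrum of $G[c]$ stays away from the ends of the window. Subdividing into small steps shows as usual that the composition is an isomorphism.

The group $HF(G[c])$ is the local Floer homology of $Z_c$. The manifold $Z_c$ is a Morse--Bott maximum of the autonomous Hamiltonian $G[c]$, with trivial normal bundle. By the computation in Lemma \ref{lma:orbits}, it remains a Morse--Bott manifold of $1$-periodic orbits of $sG[c]$ for all $s\in(0,1]$. Its local Floer homology is therefore its local Morse homology, which is $H_*(N;\Z)$ up to a shift of degree.

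Thus $H_*(N;\Z)$ is a graded direct summand of the homology of a free $\Z/2\nu$-graded complex of rank at most $\#\cT$. Putting the differential in Smith normal form shows that this rank is at least $b_\Z(N,\xi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sandon}]
One always has $\Crit(N)\leq\dim N+1$ \cite{Ta}. If the category equals $\dim N$, then $\cl(N)=\dim N$ by the Berstein--\v{S}varc theorem (see \cite{DR}). If $\dim N=3$ and $\pi_1(N)$ is not free, then $\cl(N)=3$ by \cite[Theorem 4.1 and its proof]{DKR}. By the prime decomposition and the Poincar\'e conjecture, the remaining oriented three-manifolds are $S^3$ and the connected sums of copies of $S^1\times S^2$. For these, $\Crit(N)$ is $2$ and $3$ respectively \cite{Ta}, and ordinary cohomology gives $\cl(N)\geq1$ and $\cl(N)\geq2$. This proves (i). In (ii) we have $\nu=0$, and $b_\Z(N,\xi)=\Morse(N)$ by Smale's theorem \cite{Sm}.
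\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Evaluating the contact form on the velocity of the graphs shows that the Hamiltonian of a path $\psi_{f_t}$ takes the same values as $\del_tf_t$. The linear path therefore gives
\[d_\al(\psi_{f_0},\psi_{f_1})\leq\mu:=\max|f_1-f_0|.\]
The Reeb flow of $\al_y-e^\vartheta\al_x$ acts by $\phi^t$ on $y$, so $\psi_{f+\eta}=\phi^\eta\psi_f$ for small $f$ and $\eta$. Consequently, for small $f$ and $u$, a small number $\eta$ is a shift of $\psi_{f+u}\psi_f^{-1}$ exactly when the $1$-jets of $f+u$ and $f+\eta$ meet. This means that $\eta$ is a critical value of $u$.

Fix a Riemannian metric. For $q\in N$, flatten the squared distance from $q$ to obtain a function $k_q:N\to[0,1]$ with $k_q(q)=0$, whose only critical values are $0$ and $1$. We can do this with uniformly bounded $C^2$-norms and with $k_q\geq c\operatorname{dist}(q,\cdot)^2$, for some $c>0$ independent of $q$. Fix a small $\eps_0>0$, and then take $\eps\ll c\,\eps_0$.

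Suppose that $d_\al(\psi_{f_0},\psi_{f_1})<\mu$. Interchanging $f_0$ and $f_1$ if necessary, we have $(f_1-f_0)(q)=\mu$ for some $q$. Put $u=\mu-\eps_0k_q$. Taylor's formula at the maximum $q$ gives
\[-\eps_0\leq u-(f_1-f_0)\leq0.\]
Follow a path of length less than $\mu$ from $\psi_{f_0}$ to $\psi_{f_1}$, and then the linear path to $\psi_{f_0+u}$. The resulting Hamiltonian generates $\psi_{f_0+u}\psi_{f_0}^{-1}$, and satisfies the hypothesis of Theorem \ref{thm:main} with $I=(-\mu-\eps_0,\mu)$.

The only critical value of $u$ in $I$ is $\eta=\mu-\eps_0$. Theorem \ref{thm:main}\ref{it:one} gives $\psi_{f_0+u}=\psi_{f_0+\eta}$. So $u$ is constant, a contradiction.
\end{proof}

For Theorem \ref{thm:counter} we need a version of Damian's construction \cite{Da} with a fixed number of auxiliary variables. Put $Q_0(w)=-|w_1|^2+|w_2|^2$ on $\C^2$.

\begin{lma}\label{lma:morse}
Let $M_0$ be a closed oriented four-manifold with finite fundamental group $\Pi$. Suppose that the augmentation ideal of $\Lambda=\Z[\Pi]$ is generated by $d\geq1$ elements. Then there is a Morse function $F$ on $M_0\times\C^2$, equal to $Q_0$ outside a compact set, with at most $\chi(M_0)+4d+4$ critical points.
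\end{lma}

\begin{proof}
The ring $\Lambda$ has stable rank at most two \cite{Ba}. Thus if $(b_1,\dots,b_p,c)$ generates the unit left ideal and $p\geq2$, then so does $(b_1+t_1c,\dots,b_p+t_pc)$ for some $t_i$. Moreover, any unimodular tuple of length at least three is carried to $(1,0,\dots,0)$ by elementary operations.

We recall a consequence (cf.\ \cite{Wa}). \emph{If $x_1,\dots,x_p$ generate a module that is also generated by $y_1,\dots,y_d$, and $p\geq d+2$, then elementary operations on the $x_i$ can make $x_p=0$.} We argue by induction on $d$, the case $d=0$ being trivial. Modulo $y_2,\dots,y_d$, write $x_i=b_iy_1$ and $y_1=\sum a_ix_i$. Then $c=1-\sum a_ib_i$ annihilates $y_1$ in this quotient, so we may assume that $(b_1,\dots,b_p)$ is unimodular. After elementary operations, $x_1\equiv y_1$ modulo $y_2,\dots,y_d$. The quotient by $x_1$ is now generated by $d-1$ elements, and by $x_2,\dots,x_p$. By induction we can arrange $x_p\in\Lambda x_1$, and then $x_p=0$.

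Take a small Morse function on $M_0$ with one minimum, one maximum, and critical values ordered by index. Multiply it by a cutoff function of $w$ and add $Q_0$. The resulting function $F$ has the same critical points, with indices raised by two. Its Morse complex $C_*$ over $\Lambda$ is that of $M_0$, shifted by two. So $C_4\to C_3\to C_2=\Lambda$ is exact at $C_3$, and the image of $C_3$ is the augmentation ideal. Write $c_j=\rank C_j$. Then $2-c_3+c_4-c_5=\chi(M_0)\geq2$, so $c_4\geq c_3,c_5$.

The regular levels between the points of index $2$ and $6$ are seven-manifolds with fundamental group $\Pi$. Indeed, the first is obtained from $M_0\times S^1\times\C$ by surgery on the circle factor, and the later surgeries, on spheres of dimensions $2$, $3$ and $4$, do not change the fundamental group. So handle slides, the Whitney trick and cancellation apply to the points of indices $3$, $4$ and $5$, as in the proof of the $s$-cobordism theorem \cite{Ke}. They change $F$ only on a compact set.

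Suppose that $c_3\geq d+2$. By the algebraic statement, after handle slides some basis element of $C_3$ is a cycle, hence a boundary. Its coefficients in the boundaries of the basis elements of $C_4$ then form a unimodular tuple, of length at least three. After slides of index $4$, one of these coefficients is $1$, and we cancel that pair.

Repeating this gives $c_3\leq d+1$. The same argument for $-F$ gives $c_5\leq d+1$. The total number of critical points is $\chi(M_0)+2(c_3+c_5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{The manifold.} Let $\Pi=A_5^l$, a power of the alternating group. By Cossey, Gruenberg and Kov\'acs \cite{CGK}, its augmentation ideal is generated by a number $d$ of elements that does not depend on $l$. The group itself needs at least $\log_{60}l$ generators, since it has $l$ different homomorphisms to $A_5$.

By Gompf \cite{Go}, there is a closed symplectic four-manifold $M_0$ with fundamental group $\Pi$. After perturbing and scaling, its symplectic class is twice an integral class. Let $M=M_0\times S^2\times S^2$, with spheres of area $2$. Let $\mathrm{pr}:N\to M$ be a prequantization whose Euler class is divisible by two. Since $\Pi$ is perfect, $\dim H_*(M_0;\Z/2)=\chi(M_0)$. The Gysin sequence gives
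\[\dim H_*(N;\Z/2)=8\chi(M_0),\qquad\dim H_1(N;\Z/2)=1.\]

Consider a Morse function on $N$ with $n_j$ points of index $j$. The group $\pi_1(N)$ surjects onto $\Pi$ and is generated by $n_1-n_0+1$ elements. The differential from degree two to degree one of the $\Z/2$ Morse complex has rank $n_1-n_0$. Hence
\[\Morse(N)\geq8\chi(M_0)+2(\log_{60}l-1),\]
which is the first assertion when $l$ is large.

\emph{A Hamiltonian diffeomorphism of $M$.} Let $z:S^2\to[0,2]$ generate the rotation of period one, and let $\eps>0$ be small. Take a Hamiltonian $k(z)$ with $k(0)=0$ and $\eps\leq k'\leq1-\eps$. We require $k'=1-\eps$ near one endpoint of $[0,2]$, and $k'=\eps$ at distance more than $\eps$ from that endpoint. Then $|k|\leq3\eps$, and the time-one map fixes only the poles.

In Darboux coordinates near the poles, $z=\pi|w|^2$ or $z=2-\pi|w|^2$. So the time-one map is multiplication by $e^{-2\pi i\eps}$ near \emph{both} poles if the chosen endpoint is $0$, and by $e^{2\pi i\eps}$ near both poles if it is $2$. Use one choice on each sphere, and the identity on $M_0$. The resulting map $\varphi_0$ of $M$ fixes exactly four copies of $M_0$.

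Near each copy, use the product of a Weinstein chart for the diagonal of $M_0$ and the linear midpoint chart for the diagonal of $\C^2$. With the spheres suitably ordered, the graph of $\varphi_0$ is the graph of the differential of $\tan(\pi\eps)Q_0$. Replace this function by
\[F_\delta(y,w)=\tan(\pi\eps)\,\delta^2F(y,w/\delta),\]
where $F$ is given by Lemma \ref{lma:morse}. The two functions agree outside $\{|w|\leq\mathrm{const}\cdot\delta\}$. On that set their $C^2$-norms are $O(\eps)$, uniformly in $\delta\leq1$, and their difference is $O(\eps\delta^2)$.

For small $\eps$, and then small $\delta$, linear interpolation between them therefore defines a Hamiltonian isotopy supported near the four copies of $M_0$, with Hamiltonian $O(\eps\delta^2)$. It deforms $\varphi_0$ to a map $\varphi$ whose fixed points correspond to the critical points of four copies of $F$. They are non-degenerate, and there are at most $4(\chi(M_0)+4d+4)$ of them.

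\emph{The contactomorphism.} Pulling back the Hamiltonians to $N$ gives a strict contactomorphism $\hat\varphi$ covering $\varphi$, with $|\hat\varphi|_\al=O(\eps)$. Choose a function $H$ on $N$ whose restriction to each fibre over a fixed point of $\varphi$ is Morse with two critical points. Let $\psi_H^s$ be its contact flow, and put $\psi^s=\hat\varphi\,\psi^s_H$.

Then $g_{\psi^s}=s\,g_s$, where $g_s$ is smooth in $s$ and $g_0=dH(R)$. For $s\neq0$, the translated points of $\psi^s$ are the solutions of
\[\mathrm{pr}(\psi^s(x))=\mathrm{pr}(x),\qquad g_s(x)=0.\]
At $s=0$ this system is cut out transversely, and has two solutions over each fixed point of $\varphi$. By compactness of $N$, it remains transverse with the same number of solutions for small $s$. A vector in the intersection \eqref{eq:nondeg} solves the linearized system, so $\psi^s$ is non-degenerate.

Thus $\psi^s$ has at most $8\chi(M_0)+32(d+1)$ translated points, and $|\psi^s|_\al\leq O(\eps)+|s|\max|H|$. This proves the theorem with $C=32(d+1)$.
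\end{proof}

\end{document}
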